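\documentclass[final,1p,sort&compress,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\mathrm d}
\newcommand{\Or}{\mathrm O}
\newcommand{\su}{\mathrm{su}}
\newcommand{\cH}{\mathcal H}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\HS}{\mathcal H^{\mathrm{HS}}}
\newcommand{\Ho}{\mathcal H^{\mathrm o}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Thermodynamics of inverse-square spin chains on general lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the thermodynamics of $\su(m|n)$ spin chains with inverse-square exchange
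interactions without assuming that they are integrable. We prove that the free energy per site is
given by an explicit integral whenever the sites are locally equispaced, for any $m$ and $n$, a
general density of sites and any slowly varying external field. In the antiferromagnetic case this
integral is an upper bound for all lattices with the same density, and is attained only by the
locally equispaced ones. In a uniform field each chain is thermodynamically equivalent to a vertex
model, whose dispersion relation is an Abel transform of the density of sites. This recovers the
known results for the Haldane--Shastry, Polychronakos--Frahm and Frahm--Inozemtsev chains, and
yields the free energy of the chains of $B_N$, $D_N$ and $BC_N$ type in an arbitrary field. We also
obtain the low-temperature law for all $m$ and $n$, and the exact logarithmic surface term of the
open chain with equispaced sites.
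\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec.intro}

The models considered in this paper are $\su(m|n)$ spin chains with Hamiltonian
\begin{equation}\label{cH}
\cH=\sum_{1\le i<j\le N}J_{ij}(1-S_{ij})-\sum_{i=1}^NM_i+R\,.
\end{equation}
Each spin $s_i$ takes a value in the set $\sB=\{1,\dots,m\}$ of bosonic states or in the set
$\sF=\{m+1,\dots,m+n\}$ of fermionic ones, with $m+n\ge2$. The operator $S_{ij}$ exchanges $s_i$ and
$s_j$. It does so with a sign $+1$ if both are bosonic, $-1$ if both are fermionic, and otherwise
$(-1)^\kappa$, where $\kappa$ is the number of fermionic spins lying between them. The field $M_i$
is a Hermitian matrix acting on the $i$-th spin. We take it to be \emph{even}, i.e., not to mix
bosonic and fermionic states. Thus for $m=2$ and $n=0$ the usual magnetic field corresponds to
$M_i=B\sigma_i^z$. Finally, $R$ is any Hermitian operator with $\|R\|=o(N)$, which will accommodate
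boundary and image terms.

We shall be mainly interested in the following models.

\medskip\noindent
$\bullet$ The \emph{inverse-square chain} on a general lattice $\xi_1<\dots<\xi_N$:
\begin{equation}\label{Jij}
J_{ij}=\frac{J}{2N^2(\xi_i-\xi_j)^2}\,.
\end{equation}
The sites may depend on $N$, and we make two standing assumptions about them. First, the scaled gaps
$d_i=N(\xi_{i+1}-\xi_i)$ are bounded below by a constant $d_0>0$. Secondly, the fraction of sites
in any interval tends to the integral over it of a probability density $\rho$, which is continuous
and positive on an open interval and vanishes outside it. We define $\xi(x)$, $0<x<1$, by
$\int_{-\infty}^{\xi(x)}\rho=x$. The lattice is called \emph{locally equispaced} if
\begin{equation}\label{loceq}
d_{\lceil Nx\rceil}\longrightarrow\xi'(x)=\frac1{\rho(\xi(x))}\qquad\text{in measure on }(0,1)\,.
\end{equation}

\medskip\noindent
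$\bullet$ The chains of \emph{$BC_N$, $B_N$ and $D_N$ type}~\cite{EFGR05,BFGR08,BFG09,BFG11,BFG13}:
\begin{multline}\label{HBC}
\cH=\frac J{2N^2}\bigg\{\sum_{i<j}\Big[h(\xi_i-\xi_j)(1-S_{ij})+h(\xi_i+\xi_j)(1-\tilde S_{ij})\Big]\\
+\sum_ih_1(\xi_i)(1-S_i)\bigg\}-\sum_iM_i\,,
\end{multline}
where $S_i$ is a spin reversal operator (any even unitary involution) and
$\tilde S_{ij}=S_iS_jS_{ij}$. The trigonometric and rational families are respectively defined by
\begin{align}
h&=\csc^2\xi\,,& h_1&=\tfrac12(b_1\csc^2\xi+b_2\sec^2\xi)\,,&
P_N^{(b_1-1,b_2-1)}(\cos2\xi_i)&=0\,,\label{trig}\\
h&=\xi^{-2}\,,& h_1&=\tfrac12\,b\,\xi^{-2}\,,& L_N^{b-1}(N\xi_i^2)&=0\,,\label{rat}
\end{align}
with $0\le\xi_i\le\pi/2$ in the first case and $\xi_i\ge0$ in the second. The parameters are
nonnegative, and a term of $h_1$ is omitted when its parameter vanishes. The trigonometric $B_N$
chain has $b_2=0$, and in the $D_N$ chains all the parameters vanish.

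\medskip\noindent
$\bullet$ The \emph{open chain} with equispaced sites in a uniform field $M$:
\begin{equation}\label{Ho}
\Ho_N(K,M)=\frac K{2\pi^2}\sum_{1\le i<j\le N}\frac{1-S_{ij}}{(i-j)^2}-\sum_{i=1}^NM_i\,,
\qquad M_i=M\,.
\end{equation}

\medskip
The spectrum of an inverse-square chain is known only for very special lattices. The classical
examples are the Haldane--Shastry (HS)~\cite{Ha88,Sh88}, Polychronakos--Frahm
(PF)~\cite{Po93,Fr93} and Frahm--Inozemtsev (FI)~\cite{FI94} chains. Their thermodynamics was first
studied in Refs.~\cite{Ha91,Fr93,FI94}, and that of the multicomponent translation invariant models
in Refs.~\cite{SS93,KK96a,KK96b}. Enciso, Finkel and Gonz\'alez-L\'opez~\cite{EFG12}, building on
Ref.~\cite{BBH10}, showed that in a uniform field all three chains are isospectral to vertex models.
For spin $1/2$ they deduced that the free energy per site is
\begin{equation}\label{fEFG}
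f=-T\int_0^1\log\Big(\cosh(\be B)+\sqrt{\sinh^2(\be B)+\e^{-\be K\vep(x)}}\,\Big)\,\diff x\,,
\end{equation}
where $\be=1/T$, $K$ is the coupling, and $\vep(x)$ equals $x(1-x)$, $x$ and $x(\ga+x)$ for the HS,
PF and FI chains.

This formula has since been extended in several ways. Finkel, Gonz\'alez-L\'opez, Le\'on and
Rodr\'\i guez~\cite{FGLR18} expressed the free energy of the $\su(m|n)$ versions of these chains
through the Perron eigenvalue of a transfer matrix, and analyzed it for $m,n\le2$. The $\su(1|n)$ HS
chain was studied in Ref.~\cite{BBCFG19}. In zero field the Perron eigenvalue was found for $\su(m)$
in Ref.~\cite{FG22a}. Its supersymmetric counterpart was found for several infinite families in
Ref.~\cite{FG24}, together with the zero-field low-temperature law for all $m$ and $n$. The
trigonometric $BC_N$ chain was treated in Ref.~\cite{FG22b}, for chemical potentials invariant under
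spin reversal.

All of these results start from the exact spectrum of the chain in question. They therefore say
nothing about other lattices, nonuniform fields, or fields that do not commute with the Hamiltonian.
As far as we know, even the thermodynamics of the $B_N$ and $D_N$ chains has not been derived; the
$D_N$ case was proposed as a problem in Ref.~\cite{EFG12}.

Our main objective is to remove the need for an exact spectrum. We shall prove that for every
locally equispaced lattice and every field profile $M(x)$ the free energy per site of the
chain~\eqref{cH}-\eqref{Jij} converges, uniformly in $T\ge0$, to
\begin{equation}\label{main}
f=-T\int_0^1\!\diff x\int_0^1\!\diff p\,
\log\la\Big(\pi^2J\rho(\xi(x))^2\,p(1-p),\,M(x)\Big)\,,
\end{equation}
where $\la$ is determined by the scalar equation~\eqref{secular} below. We shall also show that the
hypothesis on the lattice is optimal. Indeed, for $J<0$ the validity of Eq.~\eqref{main} at a single
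positive temperature implies that the lattice is locally equispaced.

Equation~\eqref{main} has the form of a local density approximation. Approximations of this kind
have been applied to the trapped spin Calogero gas~\cite{KA10} and to inhomogeneous free fermion
chains~\cite{FGZ26}, and their justification by cutting the system into blocks is a classical
idea~\cite{MP72}. What is new here is the resulting exact formula for the interacting
chains~\eqref{cH}, its converse, and the consequences that we draw from it.

The remaining sections are arranged as follows. In Section~\ref{sec.hom} we compute the free energy
of the HS chain, whose spectrum is the only solvable input we need. In Section~\ref{sec.thermo} we
prove Eq.~\eqref{main} with an explicit error bound, and in Section~\ref{sec.irr} we prove its
converse. Section~\ref{sec.unif} deals with uniform fields, for which we find the dispersion
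relation of a general lattice and reduce the free energy to quadratures. These results are applied
in Section~\ref{sec.HS} to the chains associated with the classical root systems.
Section~\ref{sec.zeroT} is devoted to the zero temperature limit, and Section~\ref{sec.open} to the
surface term of the open chain. After the conclusions, two appendices supply technical estimates.

\section{The homogeneous chain and its vertex model}\label{sec.hom}

We write $F[\cH]=-T\log\tr\e^{-\be\cH}$, understood as the ground state energy when $T=0$, and
denote by $\langle\cdot\rangle_\cH$ the thermal average. We shall often use the
Peierls--Bogoliubov inequality and its immediate consequence,
\begin{equation}\label{PB}
F[\cH']\le F[\cH]+\langle\cH'-\cH\rangle_\cH\,,\qquad
\big|F[\cH']-F[\cH]\big|\le\|\cH'-\cH\|\,.
\end{equation}

Consider the HS chain with $\ell$ sites in a uniform field $M_i=M$,
\begin{equation}\label{HHS}
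\HS_\ell(K,M)=\frac K{2\ell^2}\sum_{1\le i<j\le\ell}\frac{1-S_{ij}}{\sin^2(\pi(i-j)/\ell)}
-\sum_{i=1}^\ell M_i\,.
\end{equation}
Since $S_{ij}$ commutes with $U^{\otimes\ell}$ for every even unitary matrix $U$, we can take $M$
diagonal, with entries $\mu_s$. By Section~4 of Ref.~\cite{FGLR18} (see~\cite{EFG12} for $n=0$), the
eigenvalues of this Hamiltonian, counted with multiplicity, are the numbers
\begin{equation}\label{spec}
\sum_{i=1}^{\ell-1}E_i\,\delta(s_i,s_{i+1})-\sum_{i=1}^\ell\mu_{s_i}\,,\qquad
E_i=K\,\frac i\ell\Big(1-\frac i\ell\Big)\,,\qquad s_i\in\sB\cup\sF\,.
\end{equation}
Here $\delta(s,t)=1$ if $s>t$ or $s=t\in\sF$, and $\delta(s,t)=0$ otherwise.

Let $T>0$, and introduce the transfer matrix
\[
A_{st}(E)=y_s\,a^{\delta(s,t)}\,,\qquad y_s=\e^{\be\mu_s}\,,\quad a=\e^{-\be E}\,.
\]
The partition function is the sum of the components of $A(E_1)\cdots A(E_{\ell-1})\,y$. As $A(E)$
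has positive entries, its Perron eigenvalue $\la(E,M)$ is simple, and the corresponding normalized
positive eigenvector $v(E)$ depends smoothly on $E$ and the $\mu_s$. In particular,
$v_s(E_{i+1})/v_s(E_i)=\e^{\Or(1/\ell)}$. By positivity, replacing $y$ by $v(E_{\ell-1})$ changes
the partition function by a factor $\e^{\Or(1)}$. Likewise, each subsequent replacement of
$v(E_{i+1})$ by $v(E_i)$ changes it by a factor $\e^{\Or(1/\ell)}$. Its logarithm is thus
$\sum_i\log\la(E_i,M)+\Or(1)$, whence
\begin{equation}\label{phi}
F[\HS_\ell(K,M)]=\ell\,\phi(K,M)+\Or(1)\,,\qquad
\phi(K,M)=-T\int_0^1\log\la\big(Kp(1-p),M\big)\,\diff p\,.
\end{equation}
For fixed $T$, the error term is uniform when $K$ and $M$ range over compact sets.

In order to compute $\la$ for $E\ne0$, consider the positive numbers
\[
W_s=a\sum_{t\le s}v_t+\sum_{t>s}v_t\,,\qquad 0\le s\le m+n\,,
\]
which satisfy $W_{m+n}=aW_0$ and $W_{s-1}-W_s=(1-a)v_s$. The eigenvalue equation reads
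$\la v_s=y_sW_{s-1}$ for $s\in\sB$ and $\la v_s=y_sW_s$ for $s\in\sF$. Setting $z=(1-a)/\la$, we
obtain $W_s=(1-zy_s)W_{s-1}$ in the first case and $W_{s-1}=(1+zy_s)W_s$ in the second. Therefore
\begin{equation}\label{secular}
\la(E,M)=\frac{1-\e^{-\be E}}z\,,\qquad
\frac{\prod_{s\in\sB}(1-zy_s)}{\prod_{s\in\sF}(1+zy_s)}=\e^{-\be E}\,,
\end{equation}
where all the factors in the last quotient are positive. On the interval where this is so the
quotient has a negative derivative, so that $z$ is uniquely determined. For $\su(2)$ with
$\mu_1=-\mu_2=B$ we recover $\la=\cosh(\be B)+(\sinh^2(\be B)+a)^{1/2}$, as in Eq.~\eqref{fEFG}.

We claim no originality for Eq.~\eqref{secular}. Its zero-field case is in Ref.~\cite{FG24}, and
closely related equations appear in Refs.~\cite{SS93,KK96a,KK96b,BBCFG19}. For $n=0$ it locates the
pole of MacMahon's generating function for words counted by descents~\cite{Ma15}.

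We shall need three properties of $\phi$. First, from Eq.~\eqref{PB} and the identity
$\sum_{r=1}^{\ell-1}\csc^2(\pi r/\ell)=(\ell^2-1)/3$ we have
\begin{equation}\label{Lip}
|\phi(K,M)-\phi(K',M')|\le\tfrac16|K-K'|+\|M-M'\|\,.
\end{equation}
Secondly, $\phi$ is strictly increasing in $K$, because the Perron eigenvalue of a positive matrix
is a strictly increasing function of each entry.

Thirdly, $\phi$ is real analytic in the matrix $M$. Indeed, the products in Eq.~\eqref{secular} are
the determinants of $1\mp z\e^{\be M}$ on the bosonic and fermionic subspaces. By the implicit
function theorem $z$ is analytic in $(E,M)$. It has a simple zero at $E=0$ and no other, so that
$\la$ is analytic as well. Let $w$ be the matrix equal to $\e^{\be M}(1\mp z\e^{\be M})^{-1}$ on
these two subspaces. Differentiating Eq.~\eqref{secular} at fixed $E$ we get
$\tr[w(\diff z+\be z\,\diff M)]=0$, and hence
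\begin{equation}\label{Omega}
\diff_M\phi=-\tr(\Omega\,\diff M)\,,\qquad
\Omega(K,M)=\int_0^1\frac w{\tr w}\bigg|_{E=Kp(1-p)}\diff p\,.
\end{equation}
The eigenvalues $\Omega_s$ of $\Omega$ are the densities of the $m+n$ species.

Finally, the free energy per site at temperature $T$ differs from the ground state energy per site
by at most $T\log(m+n)$. Thus $\phi$ extends continuously to $T=0$, where it is still the limit of
$F[\HS_\ell]/\ell$.

\section{Thermodynamics of the inhomogeneous chains}\label{sec.thermo}

We shall first obtain an estimate for the open chain~\eqref{Ho} that does not depend on $T$ or $M$.
Since $\csc^2t=t^{-2}+(\pi-t)^{-2}+\Or(1)$ on $(0,\pi)$, we have
\begin{equation}\label{ringopen}
\HS_\ell-\Ho_\ell=\frac K{2\pi^2}\sum_{i<j}\frac{1-S_{ij}}{(\ell-j+i)^2}+\Or(1)\,.
\end{equation}
The norm of this operator is $\Or(\log\ell)$, so that $F[\Ho_\ell]/\ell\to\phi$.

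Now take a block of $\ell$ consecutive sites in a longer open chain. At most $\min(r,\ell)$ bonds of
length $r$ join it to the sites on its right. The sum of all these bonds therefore has norm at most
\begin{equation}\label{cut}
\frac{|K|}{\pi^2}\sum_{r\ge1}\frac{\min(r,\ell)}{r^2}\le|K|\,c_\ell\,,\qquad
c_\ell=\frac{2+\log\ell}{\pi^2}\,.
\end{equation}
The operators $S_{ij}$ with both indices in a block act only on that block, even in the
supersymmetric case. Hence the free energy is additive once the bonds between blocks are removed,
and $|F[\Ho_{L\ell}]-LF[\Ho_\ell]|\le L|K|c_\ell$. Dividing by $L$ and letting $L\to\infty$ we
obtain
\begin{equation}\label{openbound}
\big|F[\Ho_\ell(K,M)]-\ell\,\phi(K,M)\big|\le|K|\,c_\ell\,,\qquad T\ge0\,.
\end{equation}

Consider next an arbitrary Hamiltonian~\eqref{cH}. Divide the chain into blocks of consecutive
sites of lengths $\ell_1,\dots,\ell_L$, and let $k(i)$ be the block containing the site $i$. Choose
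a number $\bar K_k$ and an even Hermitian matrix $\bar M_k$ for each block. We drop $R$, replace
$J_{ij}$ (with $i<j$) by $\bar K_{k(i)}/(2\pi^2(j-i)^2)$ and $M_i$ by $\bar M_{k(i)}$, and then
remove the bonds between blocks. What remains is a sum of independent open chains. By
Eqs.~\eqref{PB}, \eqref{cut} and \eqref{openbound},
\begin{multline}\label{basic}
\bigg|F[\cH]-\sum_k\ell_k\,\phi(\bar K_k,\bar M_k)\bigg|\le\|R\|
+2\sum_{i<j}\bigg|J_{ij}-\frac{\bar K_{k(i)}}{2\pi^2(j-i)^2}\bigg|\\
+\sum_i\|M_i-\bar M_{k(i)}\|+2\sum_k|\bar K_k|\,c_{\ell_k}\,.
\end{multline}
This inequality holds for every $N$ and every $T\ge0$.

We shall say that the chains~\eqref{cH} are \emph{slowly varying}, with integrable profiles $K(x)$
and $M(x)$, if there are numbers $K_i$ such that
\begin{equation}\label{slow}
\|R\|+\sum_{i<j}\bigg|J_{ij}-\frac{K_i}{2\pi^2(j-i)^2}\bigg|=o(N)\,,
\end{equation}
and the step functions $K_{\lceil Nx\rceil}$ and $M_{\lceil Nx\rceil}$ converge in $L^1(0,1)$ to
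$K(x)$ and $M(x)$. Note that $K(x)$ may change sign, and that the fields at different points need
not commute. Our basic result is the following: \emph{for any slowly varying chains, uniformly in
$T\ge0$,}
\begin{equation}\label{fgen}
\lim_{N\to\infty}\frac{F[\cH]}N=f\equiv\int_0^1\phi\big(K(x),M(x)\big)\,\diff x\,.
\end{equation}

To prove it, divide $(0,1]$ into $L$ equal intervals, and assign the site $i$ to the $k$-th block if
$i/N$ lies in the $k$-th interval. Let $\bar K_k$ and $\bar M_k$ be the averages of the profiles
over this interval, and denote by $\bar K(x)$ and $\bar M(x)$ the corresponding step functions. For
fixed $L$, the last term in Eq.~\eqref{basic} is $\Or(\log N)$. Since $\sum_rr^{-2}=\pi^2/6$, the
second term is at most $\frac16\sum_i|K_i-\bar K_{k(i)}|+o(N)$. Using Eq.~\eqref{Lip} to compare
$N^{-1}\sum_k\ell_k\phi(\bar K_k,\bar M_k)$ with $f$, we arrive at
\[
\limsup_{N\to\infty}\,\sup_{T\ge0}\bigg|\frac{F[\cH]}N-f\bigg|
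\le2\int_0^1\Big(\tfrac16|K-\bar K|+\|M-\bar M\|\Big)\diff x\,.
\]
The right-hand side tends to zero as $L\to\infty$, which establishes Eq.~\eqref{fgen}.

The same inequality gives a rate of convergence. Suppose that the profiles are Lipschitz, that
$K_i=K(i/N)$ and $M_i=M(i/N)$, and that the left-hand side of Eq.~\eqref{slow} is
$\Or(\sqrt{N\log N})$. Taking blocks of length of order $\sqrt{N\log N}$ we then find
$F[\cH]/N=f+\Or(\sqrt{\log N/N})$.

Equation~\eqref{fgen} also determines the local densities for $T>0$. Let $O(x)$ be a continuous
function with values in the even Hermitian matrices, and let $O_i$ denote $O(i/N)$ acting on the
$i$-th spin. The function $F[\cH-t\sum_iO_i]/N$ is concave in $t$. By Eqs.~\eqref{Lip},
\eqref{Omega} and \eqref{fgen}, it converges to a differentiable limit. Its derivative therefore
converges as well, and
\begin{equation}\label{profile}
\lim_{N\to\infty}\frac1N\sum_i\langle O_i\rangle_\cH
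=\int_0^1\tr\big[O(x)\,\Omega(K(x),M(x))\big]\,\diff x\,.
\end{equation}

\subsection{Locally equispaced lattices}\label{ssec.loceq}

In terms of the gaps, the couplings~\eqref{Jij} read
\begin{equation}\label{Jgaps}
J_{i,i+r}=\frac J{2r^2u_{i,r}^2}\,,\qquad u_{i,r}=\frac1r\,(d_i+\dots+d_{i+r-1})\,.
\end{equation}
Let us take $K_i=\pi^2J/d_i^2$ for $i<N$, and $K_N=0$. If the lattice is locally equispaced, the
continuity of $\xi'$ implies that $u_{\lceil Nx\rceil,r}\to\xi'(x)$ in measure for each fixed $r$.
The function $u^{-2}$ is bounded and Lipschitz for $u\ge d_0$. Hence $K_{\lceil Nx\rceil}$ converges
in $L^1$ to
\begin{equation}\label{Kx}
K(x)=\pi^2J\rho(\xi(x))^2\,,
\end{equation}
and $N^{-1}\sum_i|J_{i,i+r}-K_i/(2\pi^2r^2)|\to0$ for each $r$. The last expression is bounded by
$|J|/(d_0r)^2$, so that it can be summed over $r$ by dominated convergence. Thus Eq.~\eqref{slow}
holds. This proves Eq.~\eqref{main} for both signs of $J$, and for every field such that
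$M_{\lceil Nx\rceil}\to M(x)$ in $L^1$.

For instance, by Eq.~\eqref{profile} the magnetization of a spin $1/2$ chain at the point $\xi$,
where the field is $B(\xi)\sigma^z$, equals
\begin{equation}\label{mag}
\int_0^1\frac{\sinh(\be B(\xi))\,\diff p}
{\sqrt{\sinh^2(\be B(\xi))+\e^{-\pi^2\be J\rho(\xi)^2p(1-p)}}}\,.
\end{equation}
This information is not contained in the vertex models of Ref.~\cite{EFG12} even for the PF and FI
chains, since the index of a vertex does not label a site of the chain.

\section{Irregular lattices}\label{sec.irr}

We now drop the assumption~\eqref{loceq}, keeping only the lower bound on the gaps and the existence
of the density $\rho$. Let $J<0$, $T>0$ and $M_i=M(i/N)$, with $M$ continuous on $[0,1]$. Denoting
by $f$ the integral~\eqref{main}, we shall show that \emph{for every such lattice}
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac{F[\cH]}N\le f\,,
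\end{equation}
\emph{and that $F[\cH]/N\to f$ if and only if the lattice is locally equispaced.} The ``if'' part
has just been proved, and we can obviously take $R=0$.

Consider first a single block of $\ell$ consecutive sites in a constant field $\bar M$, with
Hamiltonian $\cH_{\mathrm{bl}}$. Let $\bar d$ be the mean of its $\ell-1$ gaps, and set
$\bar K=\pi^2J/\bar d^2$. The Gibbs state of $\HS_\ell(\bar K,\bar M)$ is invariant under cyclic
shifts. The averages
\[
\Gamma_r=\langle1-S_{i,i+r}\rangle_{\HS_\ell}\in[0,2]
\]
are therefore independent of $i$. From Eqs.~\eqref{PB}, \eqref{phi}, \eqref{ringopen} and
\eqref{Jgaps} we obtain
\begin{equation}\label{Fbl0}
F[\cH_{\mathrm{bl}}]\le\ell\,\phi(\bar K,\bar M)-\frac{|J|}2\sum_{r=1}^{\ell-1}\frac{\Gamma_r}{r^2}
\sum_{i=1}^{\ell-r}\big(u_{i,r}^{-2}-\bar d^{-2}\big)+\Or(\log\ell)\,.
\end{equation}
We now use the identity
\[
\frac1{u^2}-\frac1{d^2}=-\frac{2(u-d)}{d^3}+\Delta(u,d)\,,\qquad
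\Delta(u,d)=\frac{(u-d)^2(2u+d)}{u^2d^3}\ge0\,.
\]
Each gap occurs in at most $r$ of the averages $u_{i,r}$, so that $\sum_iu_{i,r}\le(\ell-1)\bar d$.
It follows that
\[
\sum_{i=1}^{\ell-r}\big(u_{i,r}^{-2}-\bar d^{-2}\big)
\ge-\frac{2(r-1)}{\bar d^2}+\sum_{i=1}^{\ell-r}\Delta(u_{i,r},\bar d)\,.
\]
The first term contributes $\Or(\log\ell)$ to Eq.~\eqref{Fbl0}. Keeping only $r=1$ in the second
one we get
\begin{equation}\label{Fbl}
F[\cH_{\mathrm{bl}}]\le\ell\,\phi(\bar K,\bar M)-\frac{|J|}2\,\Gamma_1
\sum_{i=1}^{\ell-1}\Delta(d_i,\bar d)+\Or(\log\ell)\,.
\end{equation}

Next, divide the whole chain into $L$ blocks as in the previous section, and delete all bonds except
those lying inside one of the $L-2$ interior blocks. Since $J<0$ the deleted terms are negative
semidefinite, so that the free energy does not decrease. We also replace the field in each block by
the average $\bar M_k$. This costs at most $N$ times a quantity tending to zero as $L\to\infty$.

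The existence of the density implies that $\xi_i\to\xi(x)$ whenever $i/N\to x\in(0,1)$. Hence the
mean gap $\bar d_k$ of an interior block tends to the average of $\xi'$ over the corresponding
interval. Let us set $\bar K_k=0$ in the two extreme blocks, which now consist of free spins. If
$N\to\infty$ and then $L\to\infty$, the step function with values $\bar K_k$ converges pointwise and
boundedly to the profile~\eqref{Kx}. Adding up the inequalities~\eqref{Fbl} and using
Eq.~\eqref{Lip} we conclude that
\begin{equation}\label{sumbl}
\limsup_{N\to\infty}\bigg(\frac{F[\cH]}N+\frac{|J|}{2N}\sum_{k=2}^{L-1}\Gamma_1^{(k)}
\sum_i\Delta(d_i,\bar d_k)\bigg)\le f+\eta_L\,,\qquad\lim_{L\to\infty}\eta_L=0\,,
\end{equation}
where $i$ runs over the gaps inside the $k$-th block. This implies Eq.~\eqref{upper}.

Suppose finally that $F[\cH]/N\to f$. Fix $\epsilon>0$ and a compact interval $I\subset(0,1)$. If
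$L$ and then $N$ are large enough, in every block meeting $I$ the mean gap $\bar d_k$ is within
$\epsilon$ of all the values taken there by $\xi'$. Moreover, $\bar d_k$ stays in a compact subset
of $(0,\infty)$ independent of $L$. As shown in~\ref{app.Gamma}, $\Gamma_1^{(k)}$ is bounded below
by a positive constant independent of $L$ and $N$. The same is true of $\Delta(u,\bar d_k)$ for
$|u-\bar d_k|\ge\epsilon$, since this function is strictly convex in $u$ and has its minimum $0$ at
$u=\bar d_k$. By Eq.~\eqref{sumbl}, the measure of the set
\[
\big\{x\in I:|d_{\lceil Nx\rceil}-\xi'(x)|>2\epsilon\big\}
\]
has an upper limit at most $C\eta_L$, with $C$ independent of $L$. Letting $L\to\infty$ we obtain
Eq.~\eqref{loceq}, as claimed.

\section{The uniform field case}\label{sec.unif}

Let the lattice be locally equispaced and the field uniform, and set $Q(\xi)=\pi^2\rho(\xi)^2$. The
integral~\eqref{main} then depends only on the distribution of the variable $Q(\xi)p(1-p)$ under the
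measure $\rho\,\diff\xi\,\diff p$. For fixed $\xi$, this variable exceeds $\vep\ge0$ on a set of
values of $p$ of length $(1-4\vep/Q)_+^{1/2}$, where $t_+=\max(t,0)$. We accordingly define the
\emph{dispersion relation} $\vep(x)$ of the lattice by
\begin{equation}\label{Abel}
1-x=\frac1\pi\int\big(Q(\xi)-4\vep(x)\big)_+^{1/2}\,\diff\xi\,,\qquad0<x<1\,.
\end{equation}
The increasing function $\vep(x)$ has the same distribution as $Q(\xi)p(1-p)$, and therefore
\begin{equation}\label{funif}
f=-T\int_0^1\log\la\big(J\vep(x),M\big)\,\diff x\,.
\end{equation}
By the argument leading to Eq.~\eqref{phi}, this is the free energy of a vertex model of the
form~\eqref{spec} when $\vep$ is smooth. In particular, Eq.~\eqref{fEFG} holds for spin $1/2$ on
\emph{every} locally equispaced lattice, with $K=J$ and $\vep$ given by Eq.~\eqref{Abel}. Note that
the latter equation is the Bohr--Sommerfeld rule for a particle in the potential $-Q$.

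Equation~\eqref{secular} has degree $m+n$ and cannot in general be solved by radicals, but we shall
now see that it is not necessary to solve it. The substitution $z\to-z$, $E\to-E$ shows that
\[
\la^{(m|n)}(-E,M)=\e^{\be E}\la^{(n|m)}(E,M)\,,
\]
where each species keeps its chemical potential and changes its statistics. We can therefore assume
that $J>0$. For $E>0$ we have $z>0$, and we write $z=\e^{-\be\nu}$. Equation~\eqref{secular} becomes
$E=\Phi_T(\nu)$, with
\begin{equation}\label{Phi}
\Phi_T(\nu)=-T\sum_{s\in\sB}\log\big(1-\e^{\be(\mu_s-\nu)}\big)
+T\sum_{s\in\sF}\log\big(1+\e^{\be(\mu_s-\nu)}\big)\,,\qquad\nu>\mu_*\,.
\end{equation}
Here $\mu_*$ is the largest bosonic chemical potential, and $\mu_*=-\infty$ if $m=0$. The function
$\Phi_T$ decreases from $\infty$ to $0$, and we set $\Phi_T=\infty$ for $\nu\le\mu_*$. Denoting its
inverse by $\nu(E)$, we have
\[
-T\log\la=-\nu(E)-T\log(1-\e^{-\be E})\,.
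\]

Let
\begin{equation}\label{G}
G(E)=1-\frac1\pi\int\big(Q(\xi)-4E/J\big)_+^{1/2}\,\diff\xi\,,\qquad E\ge0\,,
\end{equation}
be the distribution function of $J\vep(x)$. We assume that $\int|\log E|\,\diff G<\infty$. This is
automatic if $\rho$ has bounded support, since $G$ is then H\"older continuous with exponent $1/2$.
As $\nu(E)>\nu$ if and only if $E<\Phi_T(\nu)$, Eq.~\eqref{funif} is equivalent to
\begin{equation}\label{quad}
f=-\int_{-\infty}^\infty\Big[G\big(\Phi_T(\nu)\big)-\theta(-\nu)\Big]\diff\nu
-T\int_0^\infty\log\big(1-\e^{-\be E}\big)\,\diff G(E)\,,
\end{equation}
where $\theta$ is the Heaviside function. This expresses the free energy by quadratures for all
$m$, $n$ and chemical potentials.

If the dispersion relation is linear, say $J\vep(x)=Kx$, then
$\int\nu\,\diff G=\nu(K)+K^{-1}\int_{\nu(K)}^\infty\Phi_T\,\diff\nu$. Each term of
Eq.~\eqref{Phi} integrates to a dilogarithm, and
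\begin{equation}\label{dilog}
f=T\log z+\frac{T^2}K\bigg[\frac{\pi^2}6-\Li_2(\e^{-\be K})-\sum_{s\in\sB}\Li_2(zy_s)
+\sum_{s\in\sF}\Li_2(-zy_s)\bigg],
\end{equation}
where $z$ is the root of Eq.~\eqref{secular} with $E=K$. This extends the dilogarithm formula of
Ref.~\cite{EFG12} for the spin $1/2$ PF chain to all $m$, $n$ and chemical potentials.

\section{Chains of Haldane--Shastry type}\label{sec.HS}

The following criterion for local equispacing covers all the classical lattices. Suppose that, with
a bounded number of exceptions, the sites are the zeros in an open interval of a nontrivial solution
of
\begin{equation}\label{Sturm}
u''+N^2Q_N(\xi)\,u=0\,.
\end{equation}
Suppose also that $Q_N$ converges uniformly on compact subsets to a continuous function $Q$, that
the set $\{Q>0\}$ is an interval, and that $\int Q_+^{1/2}\,\diff\xi=\pi$. By Sturm's comparison
theorem, in any compact subinterval of $\{Q>0\}$ the zeros are spaced by
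$\pi(1+o(1))/(N\sqrt Q)$, uniformly. The number of them in this subinterval is thus
$N\pi^{-1}\int\sqrt Q\,\diff\xi+o(N)$. By the normalization of $Q$, such subintervals account for
all but an arbitrarily small fraction of the sites. Hence the lattice has density
$\rho=Q_+^{1/2}/\pi$ and satisfies Eq.~\eqref{loceq}.

For the families~\eqref{trig} and \eqref{rat} we respectively take
\begin{equation}\label{us}
u=\sin^{b_1-\frac12}\!\xi\,\cos^{b_2-\frac12}\!\xi\;P_N^{(b_1-1,b_2-1)}(\cos2\xi)\,,\qquad
u=\xi^{b-\frac12}\e^{-N\xi^2/2}L_N^{b-1}(N\xi^2)\,.
\end{equation}
These functions satisfy Eq.~\eqref{Sturm} with~\cite{Sz75}
\begin{align}
N^2Q_N&=\Lambda^2-(b_1-\tfrac12)(b_1-\tfrac32)\csc^2\xi-(b_2-\tfrac12)(b_2-\tfrac32)\sec^2\xi\,,
\label{Qtrig}\\
N^2Q_N&=N(4N+2b)-N^2\xi^2-(b-\tfrac12)(b-\tfrac32)\,\xi^{-2}\,,\label{Qrat}
\end{align}
where $\Lambda=2N+b_1+b_2-1$. We assume that $b_1/N$, $b_2/N$ and $b/N$ have finite limits $\ga_1$,
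$\ga_2$ and $\ga$. In~\ref{app.sum} we show that the gaps are bounded below, and that the
Hamiltonian~\eqref{HBC} has the form~\eqref{cH}-\eqref{Jij} with $\|R\|=\Or(\sqrt N)$.

The PF chain is the model~\eqref{Jij} with $H_N(\sqrt N\xi_i)=0$, where $H_N$ is the Hermite
polynomial. In the FI chain $L_N^{\alpha-1}(N\e^{2\xi_i})=0$, with $\alpha/N\to\ga$, and
$(\xi_i-\xi_j)^2$ is replaced by $\sinh^2(\xi_i-\xi_j)$; this produces a term $R=\Or(1)$. In both
cases the differential equation of the polynomials can be written in the form~\eqref{Sturm} with
$Q_N$ uniformly bounded above. The gaps are thus bounded below, again by Sturm's theorem.

The limits $Q$ and the resulting dispersion relations are as follows:
\begin{equation}\label{table}
\begin{array}{lll}
\text{chain}&Q(\xi)&\vep(x)\\[1mm]\hline\\[-3mm]
\text{PF}&2-\xi^2&x/2\\[1mm]
\text{FI}&(4+2\ga)\e^{2\xi}-\e^{4\xi}-\ga^2&x(\ga+x)\\[1mm]
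\text{rational~\eqref{rat}}&4+2\ga-\xi^2-\ga^2\xi^{-2}&x\\[1mm]
\text{trigonometric~\eqref{trig}}\quad&(2+\ga_1+\ga_2)^2-\ga_1^2\csc^2\xi-\ga_2^2\sec^2\xi\quad
&x(2+\ga_1+\ga_2-x)\,.
\end{array}
\end{equation}
Indeed, in the first row the right-hand side of Eq.~\eqref{Abel} is $1-2\vep$. In the other rows we
respectively substitute $t=\e^{2\xi}$, $t=\xi^2$ and $t=\sin^2\xi$, and use the formula
\[
\frac1\pi\int_{t_1}^{t_2}\sqrt{(t-t_1)(t_2-t)}\;\frac{\diff t}t=\frac{t_1+t_2}2-\sqrt{t_1t_2}\,.
\]
The right-hand side of Eq.~\eqref{Abel} is then found to be
\[
\tfrac12\Big(2+\ga-\sqrt{\ga^2+4\vep}\Big)\,,\qquad1-\vep\,,\qquad
\tfrac12\Big(\sqrt{(2+\ga_1+\ga_2)^2-4\vep}-\ga_1-\ga_2\Big)\,.
\]
All four expressions equal $1$ at $\vep=0$, which is the required normalization of $Q$. Equating
them to $1-x$ yields the last column of Eq.~\eqref{table}.

The first two rows reproduce the results of Refs.~\cite{EFG12,FGLR18}, with $J=2K$ for the PF chain.
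Here, however, they have been obtained without using the spectra of the PF and FI chains. The last
row agrees with Ref.~\cite{FG22b}, whose coupling is twice our $J$.

More importantly, the last two rows hold for an \emph{arbitrary} field, whether or not it commutes
with the operators $S_i$, and they include the $B_N$ and $D_N$ chains. Thus the free energy of the
trigonometric $B_N$ chain is given by Eq.~\eqref{funif} with $\vep(x)=x(2+\ga_1-x)$. That of the
trigonometric $D_N$ chain is $\phi(4J,M)$. For $J>0$, that of all the rational chains is given by
Eq.~\eqref{dilog} with $K=J$. In a nonuniform field, Eqs.~\eqref{main} and \eqref{mag} apply with
$\rho=Q_+^{1/2}/\pi$.

We shall end this section with the chain introduced in Refs.~\cite{BFG20,BFG24}, which up to its
normalization and the field term is
\[
\cH=\frac J{8N^2}\sum_{i<j}\bigg(\frac{1-S_{ij}}{\sin^2\theta_{ij}}
+\frac{1-\tilde S_{ij}}{\cos^2\theta_{ij}}\bigg)-\sum_iM_i\,,\qquad
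\theta_{ij}=\frac{\pi(j-i)}{2N}\,.
\]
It was conjectured in Ref.~\cite{BFG24} that its free energy per site is independent of the choice
of the operators $S_i$, and a formula valid for all $m$ and $n$ was left as an open problem.
Replacing $\tilde S_{ij}$ by $S_{ij}$ turns this Hamiltonian into $\HS_N(J,M)$. Since
$\cos\theta_{ij}\ge(N-j+i)/N$, the replacement changes it by an operator of norm $\Or(\log N)$.
Hence the conjecture is true, and the free energy is $\phi(J,M)$.

\section{The zero temperature limit}\label{sec.zeroT}

We shall next use Eq.~\eqref{quad} to find the low-temperature behavior of the free energy in a
uniform field, for arbitrary $m$ and $n$. As before we take $J>0$, and we suppose that $\rho$ has
bounded support. When $T\to0$ the function~\eqref{Phi} tends to
\[
\Phi_0(\nu)=\sum_{s\in\sF}(\mu_s-\nu)_+\,,\qquad\nu>\mu_*\,,
\]
and we again set $\Phi_0=\infty$ for $\nu\le\mu_*$. Let $\mu_{(1)}\ge\dots\ge\mu_{(n)}$ be the
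fermionic chemical potentials. Since $\Phi_0(\nu)$ is the maximum of $\sum_{j\le k}\mu_{(j)}-k\nu$
over $0\le k\le n$, the ground state energy per site is
\begin{equation}\label{f0}
f(0)=-\int_0^1\max\bigg\{\mu_*\,,\ \max_{1\le k\le n}
\frac{\mu_{(1)}+\dots+\mu_{(k)}-J\vep(x)}k\bigg\}\,\diff x\,.
\end{equation}

We shall call a species \emph{active} if $\mu_s\ge\mu_*$. To each active species we assign the
threshold energy and the weight
\begin{equation}\label{thresh}
E_s=\sum_{t\in\sF}(\mu_t-\mu_s)_+\,,\qquad
c_s=\begin{cases}\frac12\,,&s\in\sF\text{ and }\mu_s=\mu_*\\[1mm]
1\,,&\text{otherwise}.\end{cases}
\end{equation}
A species with the largest chemical potential has $E_s=0$. We assume that the density of states
$g=G'$ exists and is continuous near each threshold (from the right at $0$). For the
chains~\eqref{table} this only means that no threshold lies exactly at the top of the band, and that
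$\ga>0$ for the FI chain. We claim that
\begin{equation}\label{lowT}
f(T)=f(0)-\frac{\pi^2T^2}6\bigg(\sum_{s\ \mathrm{active}}c_s\,g(E_s)-g(0)\bigg)+o(T^2)\,.
\end{equation}

Indeed, setting $E=T\tau$ shows that the last term in Eq.~\eqref{quad} is
$\pi^2T^2g(0)/6+o(T^2)$. The other term differs from its value $f(0)$ at $T=0$ by
\begin{equation}\label{diffG}
-\int_{\mu_*}^\infty\Big[G(\Phi_0+\Xi)-G(\Phi_0)\Big]\diff\nu\,,
\end{equation}
where
\[
\Xi=\Phi_T-\Phi_0=-T\sum_{s\in\sB}\log\big(1-\e^{-\be(\nu-\mu_s)}\big)
+T\sum_{s\in\sF}\log\big(1+\e^{-\be|\nu-\mu_s|}\big)\ge0\,.
\]
Outside fixed small neighborhoods of the active chemical potentials, $\Xi$ is exponentially small in
$\be$ times the distance from $\nu$ to the nearest of them. As $G$ is H\"older continuous, this
region gives an exponentially small contribution.

Near an active value $\mu_s$ the integrand is at most a constant times $\Xi$, because $G$ is bounded
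and is Lipschitz near $E_s$. Setting $\nu=\mu_s+T\tau$, the integrand divided by $T$ converges for
each $\tau\ne0$ to $g(E_s)$ times the sum of the logarithms in $\Xi/T$ belonging to the species with
this chemical potential. The other species only add exponentially small terms, and we can apply
dominated convergence. The variable $\tau$ ranges over the whole line if $\mu_s>\mu_*$, and over
$\tau>0$ if $\mu_s=\mu_*$. Since
\[
-\int_0^\infty\log(1-\e^{-\tau})\,\diff\tau=\frac{\pi^2}6\,,\qquad
\int_0^\infty\log(1+\e^{-\tau})\,\diff\tau=\frac{\pi^2}{12}\,,
\]
each active species contributes $-\pi^2T^2c_sg(E_s)/6$ to Eq.~\eqref{diffG}. This proves
Eq.~\eqref{lowT}.

In zero field the bracket in Eq.~\eqref{lowT} equals $(m+\frac n2-1)\,g(0)$ if $m\ge1$, and
$(n-1)\,g(0)$ if $m=0$. These are the effective central charges found in Refs.~\cite{FG22a,FG24}.
For $\su(1|2)$ with both fermionic potentials above $\mu_*$ we obtain two modes with $c=1$. They
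merge into a single one with $c=3/2$ when the smaller fermionic potential equals $\mu_*$, in
agreement with the values found in Ref.~\cite{BBCFG19}. For $\su(0|2)$ with chemical potentials
$\pm B$ the bracket is $g(2|B|)$, which by duality is the antiferromagnetic result of
Ref.~\cite{EFG12}. As emphasized in Ref.~\cite{FG24}, a $T^2$ law does not by itself imply that a
chain is critical.

\section{The open chain}\label{sec.open}

We shall finally show that the logarithm in the bound~\eqref{openbound} is really present, and
compute its coefficient. More precisely, \emph{for every $T>0$ we have}
\begin{equation}\label{surf}
F[\Ho_N(K,M)]=N\phi(K,M)-\frac{K(1-\sigma)}{2\pi^2}\,\log N+o(\log N)\,,
\end{equation}
\emph{where $\sigma=\sum_{s\in\sB}\Omega_s^2-\sum_{s\in\sF}\Omega_s^2$ and $\Omega_s$ are the
densities~\eqref{Omega}.} For spin $1/2$ with bulk magnetization $\mu$ we have
$1-\sigma=(1-\mu^2)/2$.

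Let $V=\HS_N-\Ho_N$. By Eq.~\eqref{PB}, the difference $F[\HS_N]-F[\Ho_N]$ lies between the thermal
averages of $V$ in the two chains. In view of Eq.~\eqref{phi}, it suffices to show that both
averages equal $K(1-\sigma)\log N/(2\pi^2)+o(\log N)$. Let $\cH$ denote either Hamiltonian.

The first step is to show that block averages do not fluctuate. Let $I$ be a block of
$\ell\ge\log N$ consecutive sites. Let $\cH'$ be the sum of $\HS_\ell$ on $I$ and of the open chains
on its left and on its right. By Eqs.~\eqref{ringopen} and \eqref{cut},
$\|\cH-\cH'\|=\Or(\log N)$. The relative entropy of the two Gibbs states is thus at most
$2\be\|\cH-\cH'\|=\Or(\log N)$. By the standard entropy inequality~\cite{OP93}, for any Hermitian
operator $Y$ we then have
\begin{equation}\label{entr}
\langle Y\rangle_\cH\le\log\langle\e^Y\rangle_{\cH'}+\Or(\log N)\,.
\end{equation}

Let $O$ be a fixed even Hermitian matrix, and $O_I=\sum_{i\in I}O_i$. The exchange part of
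$\HS_\ell$ commutes with $O_I$ and with the field term. It follows that
$\langle\e^{tO_I}\rangle_{\cH'}$ is the quotient of the partition functions of $\HS_\ell(K,M_t)$ and
$\HS_\ell(K,M)$, where $\e^{\be M_t}=\e^{tO/2}\e^{\be M}\e^{tO/2}$. Passing from $M$ to $M_t$
amounts to replacing $\e^{\be M}$ by $\e^{\be M}\e^{tO}$ in the determinants of
Eq.~\eqref{secular}. Differentiating as in Eq.~\eqref{Omega} and using Eq.~\eqref{phi}, we obtain
\[
\log\langle\e^{tO_I}\rangle_{\cH'}=\ell\big(t\bar O+\Or(t^2)\big)+\Or(1)\,,\qquad
\bar O=\tr(O\Omega)\,,\quad|t|\le1\,.
\]
We now apply Eq.~\eqref{entr} to $Y=t|O_I-\ell\bar O|$ with $t=\sqrt{\log N/\ell}$. Since
$\e^{|x|}\le\e^x+\e^{-x}$, the result is
\begin{equation}\label{conc}
\big\langle|O_I/\ell-\bar O|\big\rangle_\cH=\Or\Big(\sqrt{\log N/\ell}\,\Big)\,.
\end{equation}

In terms of the graded matrix units $X_i^{st}$ we have $S_{ij}=\sum_{s,t}\pm X_i^{st}X_j^{ts}$, with
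the minus sign for $t\in\sF$. Let $I$ and $I'$ be disjoint blocks of length at least $\log^2N$, and
let us average this identity over $I\times I'$. When $s$ and $t$ have opposite statistics, the
operators at different sites anticommute. The anticommutator of $X_I^{st}$ with its adjoint is then
at most $|I|$, so that $\|X_I^{st}\|\le|I|^{1/2}$ and these terms are negligible. The remaining
operators $X_I^{st}/|I|$ are bounded linear combinations of block averages of even Hermitian
matrices. By Eq.~\eqref{conc} and the Cauchy--Schwarz inequality, they can be replaced by their mean
values. Hence, uniformly in the blocks,
\begin{equation}\label{Sav}
\frac1{|I||I'|}\sum_{i\in I,\,j\in I'}\langle S_{ij}\rangle_\cH=\sigma+o(1)\,.
\end{equation}

On the other hand, by Eq.~\eqref{ringopen},
\[
V=\frac K{2\pi^2}\sum_{\substack{i,j\ge1\\i+j\le N}}\frac{1-S_{i,N+1-j}}{(i+j-1)^2}+\Or(1)\,.
\]
The weights $(i+j-1)^{-2}$ add up to $\log N+\Or(1)$. Those with $\min(i,j)<\log^3N$ add up to
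$\Or(\log\log N)$, and those with $\max(i,j)>N/4$ to $\Or(1)$. Given $\epsilon>0$, we divide the
remaining range of each index into blocks whose endpoints are in a ratio between $1+\epsilon$ and
$1+3\epsilon$. For large $N$ these blocks are longer than $\log^2N$. On the product of two of them
the weight is constant up to a factor $1+\Or(\epsilon)$. From Eq.~\eqref{Sav} we thus get
\[
\langle V\rangle_\cH=\frac K{2\pi^2}\big(1-\sigma+\Or(\epsilon)+o(1)\big)\log N\,.
\]
Since $\epsilon$ is arbitrary, Eq.~\eqref{surf} follows.

\section{Conclusions and outlook}\label{sec.conc}

We have shown that the closed formula for the free energy of the spin chains of Haldane--Shastry
type does not depend on their special lattices. It holds for all $\su(m|n)$ inverse-square chains
with locally equispaced sites, in any slowly varying field. In the antiferromagnetic case it holds
for no other lattice satisfying our standing assumptions. The dispersion relations of the solvable
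chains, previously read off from their spectra one at a time, all follow from the density of sites
through Eq.~\eqref{Abel}. As applications we have obtained the thermodynamics of the $B_N$, $D_N$
and $BC_N$ chains in an arbitrary field, the magnetization profiles, the low-temperature law for
general $m$ and $n$, and the surface term of the open chain.

Several questions remain. Our error bound $\Or(\sqrt{N\log N})$ for the total free energy of a chain
with smooth profiles is probably far from optimal, and it would be interesting to extend
Eq.~\eqref{surf} to such chains. Equation~\eqref{lowT} does not cover the exceptional chemical
potentials for which a threshold falls on a singularity of the density of states; some of these
cases are analyzed in Ref.~\cite{FGLR18} for small $m$ and $n$. Finally, our method concerns only
the large $N$ limit. It does not decide whether the $B_N$ and $D_N$ chains are exactly isospectral
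to vertex models for finite $N$.

\appendix

\section{A lower bound for $\Gamma_1$}\label{app.Gamma}

Let $T>0$ be fixed, and let $(K,M)$ range over a compact set. We shall show that
$\Gamma_1=\langle1-S_{12}\rangle_{\HS_\ell}$ is bounded below by a positive constant for all large
$\ell$. As $\phi$ is continuous and strictly increasing in $K$, by Eq.~\eqref{phi} there is a
constant $c>0$ such that
\[
c\,\ell\le F[\HS_\ell(K+1,M)]-F[\HS_\ell(K,M)]\le\ell\sum_{1\le r\le\ell/2}\frac{\Gamma_r}{8r^2}
\]
for large $\ell$. The second inequality follows from Eq.~\eqref{PB}, cyclic invariance and the bound
$\sin(\pi r/\ell)\ge2r/\ell$.

If $\omega$ is the Gibbs density matrix, the squared Hilbert--Schmidt norm of
$(1-S_{i,i+r})\,\omega^{1/2}$ is $2\Gamma_r$. Moreover, for unitary operators $U$ and $U'$ we have
\[
\|(1-UU')\,\omega^{1/2}\|_2\le\|(1-U)\,\omega^{1/2}\|_2+\|(1-U')\,\omega^{1/2}\|_2\,.
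\]
Since $S_{1,r+1}$ is a product of $2r-1$ adjacent transpositions, it follows that
$\Gamma_r\le4r^2\Gamma_1$. Using this bound for $r\le r_0$ and $\Gamma_r\le2$ for $r>r_0$, we obtain
$8c\le4r_0\Gamma_1+2/r_0$. For any integer $r_0\ge1/(2c)$ this yields $\Gamma_1\ge c/r_0$.

\section{Gaps and image terms of the chains~\eqref{HBC}}\label{app.sum}

We start by deriving two sum rules of the type studied in Ref.~\cite{ABCOP79}. Near a zero $\xi_i$
of a solution of Eq.~\eqref{Sturm} we have
\[
-(\log|u|)''=(\xi-\xi_i)^{-2}+\tfrac13N^2Q_N(\xi_i)+\Or(\xi-\xi_i)\,.
\]
The polynomials in Eq.~\eqref{us} are respectively proportional to
$\prod_j\sin(\xi-\xi_j)\sin(\xi+\xi_j)$ and $\prod_j(\xi^2-\xi_j^2)$. Let the parameters be
positive. Comparing the constant terms, and using Eqs.~\eqref{Qtrig}-\eqref{Qrat} and the expansion
$\csc^2t=t^{-2}+\frac13+\Or(t^2)$, we obtain
\begin{align*}
3\sum_{j\ne i}\big[h(\xi_i-\xi_j)+h(\xi_i+\xi_j)\big]+b_1(b_1+1)\csc^2\xi_i+b_2(b_2+1)\sec^2\xi_i
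&=\Lambda^2-1\,,\\
3\sum_{j\ne i}\big[h(\xi_i-\xi_j)+h(\xi_i+\xi_j)\big]+b(b+1)\,\xi_i^{-2}+N^2\xi_i^2&=N(4N+2b-3)\,.
\end{align*}
All the terms on the left are nonnegative, and the right-hand sides are $\Or(N^2)$. Hence every term
is $\Or(N^2)$, and in particular $d_i\ge d_0>0$. These bounds are uniform as any of the parameters
tends to zero. By the continuity of the zeros, they also hold for the $B_N$ and $D_N$ chains.

Consider the trigonometric family; the rational one is treated in the same way. The bound on the
gaps gives $\xi_i\ge d_0(i-1)/N$ and $\frac\pi2-\xi_i\ge d_0(N-i)/N$. Therefore
\[
\frac1{N^2}\sum_{i<j}\csc^2(\xi_i+\xi_j)
\le C\sum_{i<j}\bigg(\frac1{(i+j-2)^2}+\frac1{(2N-i-j)^2}\bigg)=\Or(\log N)\,.
\]
The sum $N^{-2}\sum_ib_1\csc^2\xi_i$ can be estimated in two ways. By the sum rule each of its terms
is $\Or(1/(b_1+1))$, so that it is $\Or(N/(b_1+1))$. Using the sum rule only for $i=1$, and the
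lower bound on $\xi_i$ for $i>1$, it is also $\Or(b_1+1)$. It is thus $\Or(\sqrt N)$, and the same
is true of the sum involving $b_2$. Finally, $\csc^2t-t^{-2}$ is bounded for $0<|t|\le\pi/2$, so
that replacing $h(\xi_i-\xi_j)$ by $(\xi_i-\xi_j)^{-2}$ changes the Hamiltonian by $\Or(1)$. As
$1-S_{ij}$, $1-\tilde S_{ij}$ and $1-S_i$ have norm at most $2$, we conclude that
$\|R\|=\Or(\sqrt N)$.

\end{document}
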